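\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Act}{{\rm Act}}
\newcommand{\Erg}{{\rm Erg}}
\newcommand{\Iso}{{\rm Iso}}
\newcommand{\Ad}{{\rm Ad}\,}
\newcommand{\id}{{\rm id}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Fb}{{\mathbb F}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spaces of group actions]{Homotopy density, Hilbert space, and spaces of group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the space of actions of a nontrivial countable group on a standard atomless
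probability space, or on the hyperfinite II$_1$ factor, is homeomorphic to $\ell^2$, as is each
of its conjugation-invariant dense $G_\delta$ subsets. The proof rests on a continuous form of the
Halmos conjugacy lemma. We also show that the ergodic measure-preserving actions of an infinite
residually finite group form a contractible space, which is homeomorphic to $\ell^2$ if and only if
the group does not have property (T).
\end{abstract}

\maketitle

\section{Introduction}

The weak topology on the group $\Aut(X,\mu)$ of measure-preserving transformations of a standard
atomless probability space has long been used to measure the size of dynamical properties. The basic
tool is the conjugacy lemma of Halmos, according to which every aperiodic transformation has a dense
conjugacy class \cite{Halmos}. There is now an extensive theory of the same kind for the Polish space
$\Act(G,X,\mu)$ of measure-preserving actions of a countable group $G$ \cite{Kechris}, and for the
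space $\Act(G,R)$ of actions on the hyperfinite II$_1$ factor $R$ \cite{KP,KLP}. Baire category
does not however tell us what these spaces look like, and one is led to the problem of identifying
them, and the subsets defined by dynamical properties, up to homeomorphism.

For $\Aut(X,\mu)$ itself the answer is known. Keane showed that this group is contractible
\cite{Keane}, and Nhu that it is an absolute retract and hence homeomorphic to the separable Hilbert
space $\ell^2$ \cite{Nhu}. Popa and Takesaki proved that $\Aut(R)$ is contractible \cite{PT}.
Nhu's theorem also covers $\Act(G,X,\mu)$ for free groups $G$, as this space is then a power of
$\Aut(X,\mu)$. When relations are imposed, or when one passes to a class such as the ergodic actions,
the group structure is lost, and the available results concern connectedness. Kechris established the
path connectedness of $\Act(G,X,\mu)$ \cite[Sect.\ 15]{Kechris}, and the turbulence theorems of
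\cite{FW,Kechris,KLP} express a form of local connectedness along conjugacy classes. To our knowledge
the homeomorphism type has not been determined for $\Act(\Zb^2,X,\mu)$, or even for the set of ergodic
transformations.

We solve the problem for the whole space of actions and for every generic property. If $G$ is any
nontrivial countable group, then every conjugation-invariant dense $G_\delta$ subset of
$\Act(G,X,\mu)$ or of $\Act(G,R)$ is homeomorphic to $\ell^2$ (Theorem~\ref{T-generic}). This
applies to the set of all actions, to the free actions, and, when $G$ does not have property (T), to
the ergodic actions and the weakly mixing actions.

Behind this lies a version of the conjugacy lemma with parameters (Theorem~\ref{T-conjugacy}). For a
large class of actions $\alpha$, the closure of the conjugacy class of $\alpha$ can be pushed into the
class itself by a homotopy which starts at the identity, and the conjugating automorphisms can be
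chosen continuously. On $(X,\mu)$ this holds for every action with dense conjugacy class, for every
action which is ergodic but not strongly ergodic, and for every action of an amenable group. It
follows that, for amenable $G$, every conjugation-invariant set which contains a free action is an
absolute retract, however small or complicated it may be (Theorem~\ref{T-amenable}). Thus the mixing
transformations, the Bernoulli automorphisms, and the conjugates of a single irrational rotation all
form contractible and locally contractible spaces.

For a group with property (T) the ergodic actions are no longer generic. We show that they still form
a contractible space, but that this space is not locally connected if $G$ has infinitely many
subgroups of finite index (Theorems~\ref{T-contractible} and \ref{T-Kazhdan}). Among infinite
residually finite groups, property (T) is therefore detected by the homeomorphism type of the space of
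ergodic actions. This can be compared with the theorem of Glasner and Weiss that the invariant measures
on $\{0,1\}^G$ form a Bauer simplex or the Poulsen simplex according to whether or not $G$ has
property (T) \cite{GW}. The extreme boundary of the Poulsen simplex is homeomorphic to $\ell^2$
\cite{LOS}. We do not know whether local connectedness fails for every infinite group with
property (T).

Our paths of actions are produced by applying an automorphism only over a projection of gradually
increasing trace. This device is used to prove turbulence by Kechris \cite[Sects.\ 5 and 13]{Kechris}
and by Kerr, Li, and Pichot \cite[Lemma 5.10]{KLP}. Here it is run over simplices of all dimensions,
inside a compact convex set of operators, and it is applied a second time to make the
approximations themselves vary continuously. The passage from homotopy density to $\ell^2$ is a
familiar one in infinite-dimensional topology \cite{Curtis,BRZ} and depends on Toru\'nczyk's
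characterization \cite{Tor}. The obstruction for groups with property (T) comes from the expander codes
of Tanner \cite{Tanner} and Sipser and Spielman \cite{SS}, in the bipartite form of Z\'emor \cite{Zemor}.

Section~2 sets up notation and identifies the actions to which the method applies. The continuous
conjugacy lemma is proved in Section~3, and its topological consequences are drawn in Section~4.
Section~5 treats ergodic actions and property (T).

\section{Divisible actions}

Throughout, $G$ is a countable group and $(M,\tau)$ is either $L^\infty(X,\mu)$ with the integral or
$R$ with its trace. Tensor products are tracial von Neumann algebra tensor products. In both cases
$M$ is an infinite tensor power of a finite-dimensional algebra $B$, namely $\mathbb{C}^2$ or $M_2$.
We put $\widetilde M=M\otimes M\cong M$ and define $\iota:M\to\widetilde M$ by $\iota(a)=a\otimes1$.

Embeddings and isomorphisms are unital and trace-preserving, and sets of them carry the topology of
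pointwise convergence in the trace norm $\|\cdot\|_2$. An embedding $j$ extends to an isometry $V_j$
of $L^2$-spaces. Weak convergence of isometries to an isometry is strong convergence, so this topology
can be tested on inner products. We write $\Act(G,M)$ for the Polish space of homomorphisms
$G\to\Aut(M)$, which for $M=L^\infty(X,\mu)$ is $\Act(G,X,\mu)$ with the weak topology. For an
isomorphism $\theta$ we put $(\theta\cdot\alpha)_g=\theta\alpha_g\theta^{-1}$.

Let $\cB(M)$ be the set of families $T=(T_g)_{g\in G}$ of contractions on $L^2(M)$. With the product of
the weak operator topologies this is a compact convex set. Fix a countable $\|\cdot\|_2$-dense subset
$D$ of the unit ball of $M$ and an enumeration $(g_n,a_n,b_n)_{n\geq1}$ of $G\times D\times D$. Then
\[ |T|=\sum_{n=1}^\infty 2^{-n}|\langle T_{g_n}a_n,b_n\rangle| \]
is a norm on the span of $\cB(M)$ which induces the topology of $\cB(M)$, and $|T|\leq1$ on $\cB(M)$.
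We define $\cB(\widetilde M)$ and its norm in the same way. Identifying an action $\alpha$ with
$(V_{\alpha_g})_{g\in G}$, we view $\Act(G,M)$ as a topological subspace of $\cB(M)$. We denote by
$C_\alpha$ the conjugacy class of $\alpha$ and by $K_\alpha$ its closure in $\cB(M)$.

If $\gamma$ is an action on an algebra $P$ and $j:Q\to P$ is an embedding, we write $\gamma^j$ for the
family of contractions on $L^2(Q)$ given by
\[ \langle\gamma^j_g a,b\rangle=\langle\gamma_g(j(a)),j(b)\rangle . \]
This depends continuously on the pair $(\gamma,j)$. If $j$ is an isomorphism then
$\gamma^j=j^{-1}\cdot\gamma$.

The following is known, and we include the short argument.

\begin{lemma}\label{L-lpc}
The group $\Aut(M)$ is path connected and locally path connected.
\end{lemma}

\begin{proof}
Path connectedness is contained in \cite{Keane} and \cite{PT}. For the local statement let
$A=B^{\otimes n}\subseteq M$. It suffices to show that every $\theta$ sufficiently close to the
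identity can be joined to the identity by a path which moves the unit ball of $A$ as little as we wish.
The pointwise stabilizer of $A$ is isomorphic to a finite power of $\Aut(M)$ and so is path connected.
It is therefore enough to find such a path from the identity to some $\theta'$ which agrees with
$\theta$ on $A$.

In the commutative case let $P_i$ be the atoms of $A$. Take $\theta'$ to be the identity on each
$P_i\cap\theta(P_i)$ and to carry $P_i\setminus\theta(P_i)$ onto $\theta(P_i)\setminus P_i$. It is
supported on a set of small measure, and we use a path in the automorphism group of this set. If $M=R$,
let $e_{ij}$ be matrix units for $A$. By polar decomposition there is a partial isometry $v$ from
$e_{11}$ to $\theta(e_{11})$ with $\|v-e_{11}\|_2$ small. The unitary
$u=\sum_i\theta(e_{i1})ve_{1i}$ implements $\theta$ on $A$, and $\|u-1\|_2$ is small. Write $u=e^{ih}$
with $h=h^*$ and $\|h\|\leq\pi$, and use the path $\Ad e^{ith}$.
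\end{proof}

\begin{definition}
An action $\alpha\in\Act(G,M)$ is {\it divisible} if there are isomorphisms $\psi_n:M\to\widetilde M$
such that $\psi_n\to\iota$ and $\psi_n\cdot\alpha\to\alpha\otimes\id$.
\end{definition}

Divisibility is clearly a conjugacy invariant. It is convenient to express it in terms of the inverses
of the $\psi_n$. For $\chi$ in the space $\Iso(\widetilde M,M)$ of isomorphisms from $\widetilde M$ to
$M$ set
\[ \delta_\alpha(\chi)=\sum_{n=1}^\infty2^{-n}|\langle\chi(\iota(a_n))-a_n,b_n\rangle|
+|\alpha^\chi-\alpha\otimes\id| . \]
This is continuous in $(\alpha,\chi)$. Since $\|\psi(a)-\iota(a)\|_2=\|a-\psi^{-1}(\iota(a))\|_2$, a
sequence $(\psi_n)$ is as in the definition exactly when $\delta_\alpha(\psi_n^{-1})\to0$.

\begin{lemma}\label{L-generic}
For every action $\alpha$ the action $\alpha\otimes\id$ is divisible. The divisible actions with dense
conjugacy class form a dense $G_\delta$ subset of $\Act(G,M)$.
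\end{lemma}

\begin{proof}
Write $M=B^{\otimes n}\otimes N_n$ with $N_n\cong M$. Let $\psi_n:M\to\widetilde M$ be the tensor
product of the identity on $B^{\otimes n}$ with an isomorphism $N_n\to N_n\otimes M$. Then
$\psi_n\to\iota$. Thus the trivial action is divisible, and the maps $\id\otimes\psi_n$ show that
$\alpha\otimes\id$ is divisible.

The divisible actions are those with $\inf_\chi\delta_\alpha(\chi)=0$, and so they form a $G_\delta$.
The actions with dense conjugacy class form a $G_\delta$ by second countability. Both sets are
invariant, so it remains to find one action in their intersection. As in \cite{GTW} and
\cite[Sect.\ 5]{KLP}, take a dense sequence $(\alpha_i)$ in $\Act(G,M)$ and form
$\gamma=(\bigotimes_i\alpha_i)\otimes\id$, a divisible action on an algebra isomorphic to $M$. If $j_i$
is the embedding of $M$ as the $i$th tensor factor then $\gamma^{j_i}=\alpha_i$. By the first paragraph
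$j_i$ is a limit of isomorphisms, and so $\alpha_i$ is a limit of conjugates of $\gamma$.
\end{proof}

Recall that an ergodic action on $(X,\mu)$ is {\it strongly ergodic} if $\mu(E_n)(1-\mu(E_n))\to0$
whenever $\mu(gE_n\triangle E_n)\to0$ for all $g\in G$. For the relation between the first two conditions
below see \cite{AW}.

\begin{lemma}\label{L-commutative}
An action $\alpha\in\Act(G,X,\mu)$ is divisible in each of the following cases:
\begin{enumerate}
\item the trivial action lies in the closure of $C_\alpha$,
\item $\alpha$ is ergodic but not strongly ergodic,
\item $G$ is amenable.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that for every finite $F\subseteq G$ and $\eta>0$ there is a finite partition $\{E_i\}$
of $X$ with
\begin{equation}\label{E-partition}
\max_i\mu(E_i)<\eta\qquad\text{and}\qquad\sum_i\mu(gE_i\triangle E_i)<\eta\quad\text{for all }g\in F.
\end{equation}
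In case (1), pull back a fixed fine partition by an automorphism which conjugates $\alpha$ close to the
trivial action. In case (2), take an asymptotically invariant sequence of sets $A_n$ with
$\mu(A_n)\to c\in(0,1)$. Every weak limit point of the functions $1_{A_n}$ is invariant and hence equal
to $c$, so that $\mu(A_n\cap P)\to c\mu(P)$ for every set $P$. The partition generated by sufficiently
many $A_n$, with large and rapidly increasing indices, then satisfies \eqref{E-partition}. In case (3),
the orbit equivalence relation is, modulo a null set, an increasing union of Borel equivalence relations
$S_n$ with finite classes \cite{OW}. The $\sigma$-algebra of $S_n$-invariant sets is atomless, and any
partition taken from it satisfies
\[ \sum_i\mu(gE_i\triangle E_i)\leq2\mu(\{x:(x,gx)\notin S_n\}) . \]
The right side tends to zero as $n\to\infty$.

Now take increasing finite sets $F_n$ with union $G$ and increasing finite partitions $\cP_n$ which
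generate the measure algebra. Fix $n$ and put $k=2^n$. Given a partition as in \eqref{E-partition} with
$F=F_n$, label its members independently and uniformly by $1,\dots,k$, and let $D_j$ be the union of
those with label $j$. The expectation of
\[ \sum_{j=1}^k\sum_{P\in\cP_n}\big(\mu(D_j\cap P)-\mu(P)/k\big)^2 \]
is at most $\sum_i\mu(E_i)^2<\eta$, so for some labelling this sum is less than $\eta$. Taking $\eta$
small and altering the $D_j$ on a set of small measure, we obtain a partition $\{D_j\}$ such that
$\mu(D_j\cap P)=\mu(P)/k$ for all $j$ and all $P\in\cP_n$, and $\sum_j\mu(gD_j\triangle D_j)<1/n$ for all
$g\in F_n$.

Identify the second factor of $\widetilde M$ with $L^\infty[0,1]$ and let $J_1,\dots,J_k$ be the dyadic
intervals of length $1/k$. Choose an isomorphism $\psi_n:M\to\widetilde M$ with
$\psi_n(1_{P\cap D_j})=1_P\otimes1_{J_j}$ for all $P$ and $j$. Then $\psi_n\to\iota$, which implies that
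$(\psi_n\cdot\alpha)_g(a\otimes1)\to\alpha_g(a)\otimes1$ for all $a\in M$. The almost invariance of the
$D_j$ gives $(\psi_n\cdot\alpha)_g(1\otimes1_J)\to1\otimes1_J$ for every dyadic interval $J$. Hence
$\psi_n\cdot\alpha\to\alpha\otimes\id$.
\end{proof}

An action $\alpha$ on $R$ is {\it free} if $\alpha_g$ is outer for all $g\neq e$.

\begin{lemma}\label{L-Ocneanu}
Every free action of an amenable group on $R$ is divisible.
\end{lemma}

\begin{proof}
Suppose that $(\psi_n)$ witnesses the divisibility of $\alpha$ and that $\beta_g=\Ad u_g\circ\alpha_g$ is
a cocycle perturbation of $\alpha$. Since $\psi_n(u_g)\to u_g\otimes1$, we have
\[ (\psi_n\cdot\beta)_g=\Ad\psi_n(u_g)\circ(\psi_n\cdot\alpha)_g\to\beta_g\otimes\id . \]
So divisibility is invariant under cocycle conjugacy. By Ocneanu's theorem any two free actions of an
amenable group on $R$ are cocycle conjugate \cite{Ocneanu}. In particular a free action $\alpha$ is
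cocycle conjugate to $\alpha\otimes\id$, which is divisible by Lemma~\ref{L-generic}.
\end{proof}

\section{A continuous conjugacy lemma}

Let $\cG$ be the whole of $\Aut(M)$ in the commutative case and the group of inner automorphisms when
$M=R$. In both cases $\cG$ is dense in $\Aut(M)$. Fix an embedding of $L^\infty[0,1]$ in $M$. For a
finitely supported probability vector $p=(p_1,p_2,\dots)$ let $e_i(p)\in M$ be the projection
corresponding to the interval $[p_1+\dots+p_{i-1},\,p_1+\dots+p_i)$. Given
$\theta_1,\theta_2,\ldots\in\cG$, we define $\Theta_p\in\Aut(\widetilde M)$ in the commutative case by
\[ \Theta_p(a\otimes b)=\sum_i\theta_i(a)\otimes e_i(p)b . \]
When $M=R$ we write $\theta_i=\Ad u_i$ and put $\Theta_p=\Ad(\sum_iu_i\otimes e_i(p))$. In either case
$\Theta_p$ depends continuously on $p$ in each finite-dimensional simplex, it equals $\theta_i\otimes\id$
when $p_i=1$, and
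\begin{equation}\label{E-controlled}
\Theta_p(\iota(a))=\sum_i\theta_i(a)\otimes e_i(p) .
\end{equation}

\begin{lemma}\label{L-convex}
Let $\psi_s:M\to\widetilde M$ be isomorphisms, indexed by an unbounded subset of $[1,\infty)$, such that
$\psi_s\to\iota$ and $\psi_s\cdot\alpha\to\alpha\otimes\id$ as $s\to\infty$. Put
$\varphi_{p,s}=\psi_s^{-1}\Theta_p\psi_s\in\Aut(M)$. Then for all $a,b\in M$ we have
\[ \langle\varphi_{p,s}(a),b\rangle\to\sum_ip_i\langle\theta_i(a),b\rangle\qquad\text{and}\qquad
\alpha^{\varphi_{p,s}}\to\sum_ip_i\alpha^{\theta_i} \]
as $s\to\infty$, uniformly for $p$ in each finite-dimensional simplex.
\end{lemma}

\begin{proof}
We have $\langle\varphi_{p,s}(a),b\rangle=\langle\Theta_p\psi_s(a),\psi_s(b)\rangle$. As $\Theta_p$ is
isometric, this converges uniformly in $p$ to $\langle\Theta_p\iota(a),\iota(b)\rangle$, which by
\eqref{E-controlled} is the first limit. Next,
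\[ \langle\alpha^{\varphi_{p,s}}_ga,b\rangle
=\langle(\psi_s\cdot\alpha)_g\Theta_p\psi_s(a),\Theta_p\psi_s(b)\rangle
\to\langle(\alpha_g\otimes\id)\Theta_p\iota(a),\Theta_p\iota(b)\rangle . \]
The convergence is uniform because the vectors $\Theta_p\iota(a)$ range over a compact set. The
projections $e_i(p)$ are orthogonal and have traces $p_i$, so by \eqref{E-controlled} the limit equals
$\sum_ip_i\langle\alpha_g\theta_i(a),\theta_i(b)\rangle$.
\end{proof}

The next lemma replaces the sequence in the definition of divisibility by a path.

\begin{lemma}\label{L-path}
Let $\alpha$ be divisible. Then there is a continuous path $(\psi_s)_{s\geq1}$ of isomorphisms
$M\to\widetilde M$ such that $\psi_s\to\iota$ and $\psi_s\cdot\alpha\to\alpha\otimes\id$ as $s\to\infty$.
\end{lemma}

\begin{proof}
For $\eps>0$ the set $W_\eps=\{\chi\in\Iso(\widetilde M,M):\delta_\alpha(\chi)<\eps\}$ is open and
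nonempty. We show that it is path connected. This suffices, for we can then pick $\chi_n\in W_{1/n}$,
join $\chi_n$ to $\chi_{n+1}$ in $W_{1/n}$, concatenate, and take inverses.

Let $\chi,\chi'\in W_\eps$ and let $N$ be the path component of $\chi'$ in $W_\eps$. By
Lemma~\ref{L-lpc} the set $N$ is open, and so there is a $\theta\in\cG$ with $\theta\chi\in N$. Apply
Lemma~\ref{L-convex} to a sequence $(\psi_n)$ which witnesses divisibility, with $\theta_1=\id$,
$\theta_2=\theta$, and $p=(1-t,t)$. For each $n$ we obtain a path $\chi_{t,n}=\varphi_{(1-t,t),n}\chi$,
$t\in[0,1]$, which starts at $\chi$. As $n\to\infty$ we have, weakly and uniformly in $t$,
\[ V_{\chi_{t,n}}\to(1-t)V_\chi+tV_{\theta\chi}\qquad\text{and}\qquad
\alpha^{\chi_{t,n}}\to(1-t)\alpha^\chi+t\alpha^{\theta\chi} . \]
The formula for $\delta_\alpha$ is convex in these two quantities, whence
\[ \limsup_{n\to\infty}\,\sup_{t\in[0,1]}\delta_\alpha(\chi_{t,n})
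\leq\max(\delta_\alpha(\chi),\delta_\alpha(\theta\chi))<\eps . \]
So the path lies in $W_\eps$ for large $n$. Its endpoint $\chi_{1,n}$ converges to $\theta\chi$ and
therefore lies in $N$ for large $n$. Thus $\chi\in N$.
\end{proof}

\begin{theorem}\label{T-conjugacy}
Let $\alpha\in\Act(G,M)$ be divisible. Then $K_\alpha$ is convex, and there is a continuous map
$\Phi:K_\alpha\times(0,1]\to\Aut(M)$ such that
\[ |\Phi(T,t)\cdot\alpha-T|\leq t \]
for all $T\in K_\alpha$ and $t\in(0,1]$.
\end{theorem}

\begin{proof}
Choose $\theta_1,\theta_2,\ldots\in\cG$ such that the actions $\alpha^{\theta_i}$ are dense in $K_\alpha$.
Take a path $(\psi_s)$ as in Lemma~\ref{L-path} and define $\varphi_{p,s}$ as in Lemma~\ref{L-convex}.
By that lemma every convex combination of the $\alpha^{\theta_i}$ lies in $K_\alpha$, and so $K_\alpha$
is convex.

The open sets $\{(T,t):|T-\alpha^{\theta_i}|<t/2\}$, $i\geq1$, cover the metrizable space
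$K_\alpha\times(0,1]$. Let $p=(p_i)$ be a locally finite partition of unity subordinate to this cover.
Then
\begin{equation}\label{E-nerve}
\Big|\sum_ip_i(T,t)\alpha^{\theta_i}-T\Big|\leq\frac t2 .
\end{equation}
On the compact set $K_\alpha\times[\frac1{n+1},\frac1n]$ the function $p$ takes its values in a
finite-dimensional simplex. By Lemma~\ref{L-convex} there is an $s_n$ such that
\begin{equation}\label{E-close}
\Big|\alpha^{\varphi_{p(T,t),s}}-\sum_ip_i(T,t)\alpha^{\theta_i}\Big|\leq\frac1{2(n+1)}\leq\frac t2
\end{equation}
for all $(T,t)$ in this set and all $s\geq s_n$. Choose a continuous function $\sigma:(0,1]\to[1,\infty)$
which for each $n$ is at least $s_n$ on $[\frac1{n+1},\frac1n]$, and let $\Phi(T,t)$ be the inverse of
$\varphi_{p(T,t),\sigma(t)}$. This is continuous, since $p$ is locally finite and $(\psi_s)$ is a
continuous path. The estimate follows from \eqref{E-nerve} and \eqref{E-close}.
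\end{proof}

In the situation of the theorem, set $H(T,0)=T$ and $H(T,t)=\Phi(T,t)\cdot\alpha$ for $t>0$. Then
$H:K_\alpha\times[0,1]\to K_\alpha$ is continuous and satisfies
\begin{equation}\label{E-homotopy}
|H(T,t)-T|\leq t\qquad\text{and}\qquad H(T,t)\in C_\alpha\quad\text{for }t>0 .
\end{equation}
In the language of infinite-dimensional topology, $C_\alpha$ is {\it homotopy dense} in $K_\alpha$.

\section{Absolute retracts and Hilbert space}

A metrizable space $Y$ is an {\it absolute retract} if every continuous map into $Y$ from a closed
subset of a metrizable space extends continuously to the whole space. Absolute retracts are
contractible and locally contractible. By Dugundji's theorem every nonempty convex subset of a normed
space is an absolute retract \cite{Dugundji}.

We will use the following theorem of Toru\'nczyk \cite{Tor}, in which $Q$ is the Hilbert cube. A separable
completely metrizable absolute retract $Y$ is homeomorphic to $\ell^2$ provided that, for every open
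cover $\cU$ of $Y$ and all continuous maps $f_1,f_2,\ldots:Q\to Y$, there are continuous maps
$f'_n:Q\to Y$ such that each pair $\{f_n(q),f'_n(q)\}$ lies in a member of $\cU$ and the sets $f'_n(Q)$
are pairwise disjoint and form a locally finite family in $Y$.

\begin{lemma}\label{L-Hilbert}
Let $\alpha\in\Act(G,M)$ be divisible and let $C_\alpha\subseteq Y\subseteq K_\alpha\cap\Act(G,M)$. Then
$Y$ is an absolute retract. If moreover $Y$ is a $G_\delta$ in $\Act(G,M)$ and has more than one point,
then $Y$ is homeomorphic to $\ell^2$.
\end{lemma}

\begin{proof}
Let $H$ be as in \eqref{E-homotopy}. Let $A$ be a nonempty closed subset of a metric space $(Z,d)$ with
$d\leq1$ and let $f:A\to Y$ be continuous. As $K_\alpha$ is convex, $f$ has a continuous extension
$\bar f:Z\to K_\alpha$. Then $z\mapsto H(\bar f(z),d(z,A))$ is an extension with values in $Y$.

Now suppose that $Y$ is a $G_\delta$, and hence Polish, and that it contains distinct actions $\beta$ and
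$\beta'$. Let $\cU$ and $f_1,f_2,\dots$ be given as above. For $T\in K_\alpha$ let $r(T)$ be the supremum
of the $r\in[0,1]$ such that $\{S\in Y:|S-T|<r\}$ is contained in a member of $\cU$. The function $r$ is
$1$-Lipschitz and is positive on $Y$. Define $h:K_\alpha\to K_\alpha$ by
\[ h(T)=\Big(1-\frac{r(T)}8\Big)T+\frac{r(T)}{16}(\beta+\beta') , \]
so that $|h(T)-T|\leq r(T)/4$. If $r(T)>0$ then $h(T)$ is not an action, because unitaries are extreme
points of the unit ball and $\beta_g\neq\beta'_g$ for some $g$. If $r(T)=0$ then $h(T)=T\notin Y$. Thus
$h(K_\alpha)\cap Y=\emptyset$.

We define $f'_n(q)=H(h(f_n(q)),t_n)\in Y$, choosing the numbers $t_n>0$ recursively. We require that
$t_n<1/n$, that $t_n<r(f_n(q))/4$ for all $q\in Q$, and that $t_n$ be less than the distance between the
disjoint compact sets $h(K_\alpha)$ and $f'_1(Q)\cup\dots\cup f'_{n-1}(Q)$. The sets $f'_n(Q)$ are then
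pairwise disjoint. Also $|f'_n(q)-f_n(q)|\leq r(f_n(q))/2$, so that $f_n(q)$ and $f'_n(q)$ lie in a common
member of $\cU$. Finally, $f'_n(Q)$ is within distance $1/n$ of the compact set $h(K_\alpha)$, which misses
$Y$, and so the family is locally finite in $Y$.
\end{proof}

\begin{theorem}\label{T-generic}
Let $G$ be a nontrivial countable group, and let $M$ be $L^\infty(X,\mu)$ or $R$. Then every
conjugation-invariant comeager subset of $\Act(G,M)$ is an absolute retract, and every
conjugation-invariant dense $G_\delta$ subset is homeomorphic to $\ell^2$.
\end{theorem}

\begin{proof}
Let $Y$ be such a set. By Lemma~\ref{L-generic} and the Baire category theorem, $Y$ contains a divisible
action $\alpha$ with dense conjugacy class. Then $C_\alpha\subseteq Y\subseteq K_\alpha$. The space
$\Act(G,M)$ contains both the trivial action and the Bernoulli shift on $M^{\otimes G}\cong M$, so its
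dense subset $Y$ has more than one point. Now apply Lemma~\ref{L-Hilbert}.
\end{proof}

An action is {\it ergodic} if its unitary representation on $L^2(M)\ominus\mathbb{C}1$ has no nonzero
invariant vector, and {\it weakly mixing} if this representation has no nonzero finite-dimensional
subrepresentation. We write $\Erg(G,M)$, or $\Erg(G,X,\mu)$ in the commutative case, for the set of ergodic
actions. It is a $G_\delta$, since $\alpha$ is ergodic exactly when for each $a\in D$ there are convex
combinations of the $\alpha_g(a)$ arbitrarily close to $\tau(a)1$ in trace norm.

\begin{corollary}\label{C-examples}
For a nontrivial countable group $G$, the space $\Act(G,M)$ and its subspace of free actions are
homeomorphic to $\ell^2$. If $G$ does not have property (T), then so are the space of ergodic actions and
the space of weakly mixing actions.
\end{corollary}

\begin{proof}
The free actions form a dense $G_\delta$, by \cite[Sect.\ 10]{Kechris} for $(X,\mu)$ and by
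\cite[Lemma 5.1]{KLP} for $R$. When $G$ does not have property (T), the weakly mixing actions form a
dense $G_\delta$ in both settings \cite{KP}, and hence so do the ergodic actions.
\end{proof}

\begin{theorem}\label{T-amenable}
Let $G$ be a countably infinite amenable group and let $\alpha\in\Act(G,M)$ be free. Then there is a
continuous map $\Phi:\Act(G,M)\times(0,1]\to\Aut(M)$ with $|\Phi(\beta,t)\cdot\alpha-\beta|\leq t$ for all
$\beta$ and $t$. Every subset of $\Act(G,M)$ which contains $C_\alpha$ is an absolute retract, and is
homeomorphic to $\ell^2$ if it is a $G_\delta$.
\end{theorem}

\begin{proof}
The action $\alpha$ is divisible by Lemma~\ref{L-commutative} or Lemma~\ref{L-Ocneanu}. Its conjugacy
class is dense. For $(X,\mu)$ this is a consequence of the Ornstein--Weiss Rokhlin lemma (see \cite{FW}
and \cite[Sect.\ 13]{Kechris}), and for $R$ it is \cite[Lemma 5.2]{KLP}. Apply Theorem~\ref{T-conjugacy}
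and Lemma~\ref{L-Hilbert}.
\end{proof}

For $G=\Zb$ and $M=L^\infty(X,\mu)$ the first assertion is the continuous form of Halmos's lemma. The
closure in $\Act(G,X,\mu)$ of the conjugacy class of $\alpha$ consists of the actions which are weakly
contained in $\alpha$ \cite[Sect.\ 10]{Kechris}. For arbitrary $G$, Lemmas~\ref{L-commutative} and
\ref{L-Hilbert} therefore give the following.

\begin{corollary}
Suppose that $\alpha\in\Act(G,X,\mu)$ has dense conjugacy class, or that it is ergodic but not strongly
ergodic. Then its conjugacy class is an absolute retract. If $G$ is nontrivial, the actions which are
weakly contained in $\alpha$ form a space homeomorphic to $\ell^2$.
\end{corollary}

\begin{proof}
In both cases $\alpha$ is divisible. If $G$ is nontrivial then $\alpha$ is not the trivial action, and
so $C_\alpha$ has more than one point because $\Aut(X,\mu)$ has trivial centre.
\end{proof}

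\section{Ergodic actions and property (T)}

The global homotopy type of the space of ergodic actions does not depend on the group.

\begin{theorem}\label{T-contractible}
For every countably infinite group $G$, the space of ergodic actions on $M$ and the space of weakly
mixing actions on $M$ are contractible.
\end{theorem}

\begin{proof}
Let $\beta\in\Act(G,M)$ be conjugate to the Bernoulli shift on $M^{\otimes G}$. Then $\beta$ is weakly
mixing, so that $\alpha\otimes\beta$ is ergodic, or weakly mixing, whenever $\alpha$ is. By
Lemma~\ref{L-path} for the trivial action there is a path of isomorphisms $M\to\widetilde M$ which tends
to $\iota$. Composing with the flip gives a path which tends to the embedding $\iota'(a)=1\otimes a$.
Joining the two by Lemma~\ref{L-lpc}, we obtain a continuous path $(j_s)_{s\in[-\infty,\infty]}$ of
embeddings with $j_{-\infty}=\iota$ and $j_\infty=\iota'$ such that $j_s$ is an isomorphism for $s\in\Rb$.
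The map $(\alpha,s)\mapsto(\alpha\otimes\beta)^{j_s}$ is continuous. Its value is $\alpha$ for
$s=-\infty$, a conjugate of $\alpha\otimes\beta$ for $s\in\Rb$, and $\beta$ for $s=\infty$.
\end{proof}

\subsection{Expander codes}

From now on we consider only actions on probability spaces, written as actions by point transformations.
Suppose that $G$ has property (T). Then there are $s_1,\dots,s_d\in G$, not necessarily distinct and with
$d$ divisible by $4$, such that
\begin{equation}\label{E-gap}
\Big\|\frac1d\sum_{i=1}^d\pi(s_i)\Big\|\leq\frac1{16}
\end{equation}
for every unitary representation $\pi$ without nonzero invariant vectors. Indeed, one can list four times
all the words of a sufficiently large length in a finite symmetric Kazhdan set which contains $e$. It
follows that in any unitary representation $\pi$ a vector $\xi$ is within distance
$2\max_i\|\pi(s_i)\xi-\xi\|$ of its projection onto the invariant vectors.

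Let $\Fb$ be a finite field with at least $d$ elements. Let $C\subseteq\Fb^d$ be the subspace obtained by
evaluating the polynomials of degree less than $3d/4$ at $d$ distinct points. Then $C$ has codimension
$d/4$, and every nonzero element of $C$ has more than $d/4$ nonzero coordinates.

Given a measure-preserving action of $G$ on a probability space $(Z,\nu)$ and a measurable function
$y=(y_1,\dots,y_d):Z\to\Fb^d$, we put
\[ \tilde y(z)=(y_1(s_1^{-1}z),\dots,y_d(s_d^{-1}z)),\qquad
\Delta(y)=\max\big(\nu(y\notin C),\nu(\tilde y\notin C)\big) . \]
We call $y$ a {\it codeword} if $\Delta(y)=0$. Set $c=1/(16d)$. The next lemma is a measurable version of
the distance estimate for expander codes \cite{SS,Zemor}.

\begin{lemma}\label{L-code}
Suppose that the action on $(Z,\nu)$ is ergodic. If $w$ is a codeword and $\nu(y\neq w)\leq c$, then
$\nu(y\neq w)\leq2\Delta(y)$. In particular, two codewords which differ on a set of measure at most $c$
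are equal almost everywhere.
\end{lemma}

\begin{proof}
Put $v=y-w$, $L=\{v\neq0\}$, $\tilde L=\{\tilde v\neq0\}$, and $m=\max(\nu(L),\nu(\tilde L))$. Since
$\tilde L\subseteq\bigcup_is_iL$ we have $m\leq dc=1/16$. Set
\[ \rho=\frac1d\sum_i\nu(v_i\neq0)=\frac1d\sum_i\nu(\tilde v_i\neq0) . \]
On $L$, outside a set of measure at most $\Delta(y)$, the value of $v$ is a nonzero element of $C$. The
same is true of $\tilde v$ on $\tilde L$. Hence $\rho\geq(m-\Delta(y))/4$. On the other hand
$\{v_i\neq0\}\subseteq L\cap s_i^{-1}\tilde L$, so that by ergodicity and \eqref{E-gap}
\[ \rho\leq\frac1d\sum_i\nu(s_iL\cap\tilde L)
\leq\nu(L)\nu(\tilde L)+\frac1{16}\sqrt{\nu(L)\nu(\tilde L)}\leq\frac m8 . \]
Therefore $m\leq2\Delta(y)$.
\end{proof}

Let $G$ act on $(\Fb^d)^G$ by $(g\omega)(h)=\omega(hg)$ and put $w(\omega)=\omega(e)$. Let $\Sigma$ be the
closed invariant set of those $\omega$ such that $w$ and $\tilde w$ take values in $C$ along the whole
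orbit of $\omega$. If $f$ is an equivariant map from a probability space to $\Sigma$, then $w\circ f$ is a
codeword, and it determines $f$ because $f(z)(g)=w(f(gz))$.

\begin{lemma}\label{L-periodic}
If $G$ has infinitely many subgroups of finite index, then $\Sigma$ contains infinitely many finite orbits.
\end{lemma}

\begin{proof}
Since $G$ is finitely generated, it has subgroups $G_0$ of arbitrarily large finite index $n$. The
codewords on $G/G_0$ are the solutions of $2n\cdot d/4$ homogeneous linear equations in $nd$ unknowns, and
so there are at least $|\Fb|^{nd/2}$ of them. Each codeword $y$ gives a point $h\mapsto y(hG_0)$ of
$\Sigma$ which is fixed by $G_0$, and distinct codewords give distinct points.
\end{proof}

\subsection{Local connectedness}

Fix a measurable function $y:X\to\Fb^d$, and write $\Delta_\beta(y)$ for the number $\Delta(y)$ computed
with respect to $\beta\in\Act(G,X,\mu)$. It depends continuously on $\beta$, so that
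\[ U=\{\beta\in\Erg(G,X,\mu):\Delta_\beta(y)<c/4\} \]
is open in $\Erg(G,X,\mu)$. For a finite orbit $O\subseteq\Sigma$ let $U_O$ be the set of $\beta\in U$ for
which there is a $\beta$-equivariant measurable map $f:X\to O$ with $\mu(w\circ f\neq y)<c$. By
Lemma~\ref{L-code} such a map in fact satisfies
\begin{equation}\label{E-half}
\mu(w\circ f\neq y)<c/2 .
\end{equation}

\begin{lemma}\label{L-clopen}
The sets $U_O$ are pairwise disjoint, and each of them is open and closed in $U$.
\end{lemma}

\begin{proof}
Suppose that $\beta\in U_O\cap U_{O'}$, with maps $f$ and $f'$. By \eqref{E-half} the codewords
$w\circ f$ and $w\circ f'$ differ on a set of measure less than $c$. They are therefore equal, and so
$f=f'$ and $O=O'$.

Give $X\times O$ the product of $\mu$ and counting measure. To prove openness, let $\beta\in U_O$ with map
$f$, and let $\xi\in L^2(X\times O)$ be the indicator function of the graph of $f$. Let $\eta\in(0,1/2)$.
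If $\beta'\in U$ is close enough to $\beta$, then $\xi$ is almost invariant under $s_1,\dots,s_d$ for the
diagonal action defined by $\beta'$, and so there is a real invariant function $\xi'$ with
$\|\xi-\xi'\|_2<\eta$. For all $x$ outside a set of measure at most $4\eta^2$, the point $f(x)$ is the
unique $o\in O$ with $\xi'(x,o)>1/2$. The set of $x$ for which there is a unique such $o$ is
$\beta'$-invariant, and hence conull. It follows that there is a $\beta'$-equivariant map $f':X\to O$ with
$\mu(f'\neq f)\leq4\eta^2$. For small $\eta$ this gives $\beta'\in U_O$.

To prove closedness, let $\beta_k\in U_O$ converge to $\beta\in U$, and let $\xi_k$ be the indicator
functions of the graphs of the corresponding maps. Let $\xi$ be a weak limit point of $(\xi_k)$. Since the
Koopman operators converge strongly, $\xi$ is invariant under the diagonal action defined by $\beta$. It is
the density of a probability measure on $X\times O$, and by \eqref{E-half} this measure gives mass at most
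$c/2$ to the set $\{(x,o):w(o)\neq y(x)\}$. As $\beta$ is ergodic and $O$ is finite, $X\times O$ is a union
of finitely many ergodic invariant sets, on each of which $\xi$ is constant. So for one of these sets $E$
the same bound $c/2$ holds for the normalized measure on $E$. By ergodicity almost every fibre of $E$ over
$X$ has the same number $r$ of points.

Suppose that $r\geq2$, and consider the invariant set
\[ E_2=\{(x,o,o'):(x,o)\in E,\ (x,o')\in E,\ o\neq o'\} \]
with its normalized measure. Both projections onto $E$ preserve the normalized measures, and so
$w(o)\neq w(o')$ on a subset of $E_2$ of measure at most $c$. This bound then holds on some ergodic
component of $E_2$. On that component $w(o)$ and $w(o')$ are codewords, and Lemma~\ref{L-code} shows that
they are equal almost everywhere. By invariance $o=o'$ almost everywhere on the component, which is absurd.
Thus $r=1$, and $E$ is the graph of a map which shows that $\beta\in U_O$.
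\end{proof}

\begin{theorem}\label{T-Kazhdan}
Let $G$ be a countable group with property (T) which has infinitely many subgroups of finite index. Then
$\Erg(G,X,\mu)$ is not locally connected.
\end{theorem}

\begin{proof}
By Lemma~\ref{L-periodic} there are distinct finite orbits $O_n\subseteq\Sigma$. We may assume that their
uniform measures $\nu_n$ converge weak$^*$ to a measure $\nu$. For a group with property (T) a weak$^*$
limit of ergodic measures is ergodic \cite{GW}, and so $\nu$ is ergodic. Let $b$ be the uniform Bernoulli
measure on $\{0,1\}^G$. The measures $\mu_n=\nu_n\times b$ and $\nu\times b$ on $\Sigma\times\{0,1\}^G$
are atomless and ergodic for the shift. We may therefore take
$(X,\mu)=(\Sigma\times\{0,1\}^G,\nu\times b)$. Let $\alpha\in\Erg(G,X,\mu)$ be the shift, let
$P:X\to\Sigma$ be the first projection, and define $U$ and $U_O$ using $y=w\circ P$. Then
$\Delta_\alpha(y)=0$, so that $\alpha\in U$.

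We have $\mu_n(A)\to\mu(A)$ for every clopen set $A$. Matching the cells of finer and finer clopen
partitions as closely as their measures permit, we obtain isomorphisms $\theta_n:(X,\mu_n)\to(X,\mu)$ such
that $\mu(\theta_n(A)\triangle A)\to0$ for every clopen $A$. Let $\alpha_n\in\Erg(G,X,\mu)$ be the shift on
$(X,\mu_n)$ transported by $\theta_n$. Since $\alpha_{n,g}(\theta_n(A))=\theta_n(gA)$, we have
$\alpha_n\to\alpha$. The map $f_n=P\circ\theta_n^{-1}$ takes its values in $O_n$ and is
$\alpha_n$-equivariant, and $\mu(w\circ f_n\neq y)\to0$. Hence $\alpha_n\in U_{O_n}$ for all large $n$.

Every neighbourhood of $\alpha$ which is contained in $U$ thus meets infinitely many of the sets
$U_{O_n}$. By Lemma~\ref{L-clopen} no such neighbourhood is connected.
\end{proof}

Corollary~\ref{C-examples} and Theorem~\ref{T-Kazhdan} together give the following characterization.

\begin{theorem}
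For a countably infinite residually finite group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ does not have property (T),
\item $\Erg(G,X,\mu)$ is homeomorphic to $\ell^2$,
\item $\Erg(G,X,\mu)$ is locally connected.
\end{enumerate}
\end{theorem}

For example, the ergodic actions of ${\rm SL}(2,\Zb)$ form a copy of $\ell^2$, whereas those of
${\rm SL}(3,\Zb)$ form a contractible space which is not locally connected.

\end{document}
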